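\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\bibpunct[ ]{(}{)}{,}{a}{}{,}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\SJ}{\mathrm{SJ}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bR}{\mathbf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
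\newtheorem{question}[proposition]{Question}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\title{Skorokhod convergence of the dynamical Sepp\"al\"ainen--Johansson model
to the dynamical Brownian web landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamical Sepp\"al\"ainen--Johansson model is a directed first passage percolation
whose weights are refreshed by Poisson clocks.
Ransford, Vet\H o and Vir\'ag found the limit of its finite dimensional distributions
under $0:1:2$ scaling and conjectured that it converges as a c\`adl\`ag process.
We prove this conjecture, together with its counterpart for the random walk web distance,
for every weight distribution which has an atom at zero followed by a gap.
The limit is the landscape of the dynamical Brownian web at all dynamical times simultaneously.
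We also show that the passage time between two fixed points converges to a step process
whose mean jump rates are given by the densities of the largest GUE eigenvalue.
\end{abstract}

\section{Introduction}

In planar first passage percolation, Kardar--Parisi--Zhang fluctuations are expected
in the directions where the limit shape is curved.
A different behaviour appears where a curved part ends in a flat one.
The simplest example is the Sepp\"al\"ainen--Johansson model of \cite{S98} and \cite{J01}.
Its paths take up and right steps in $\Z^2$, the vertical edges are free,
and the horizontal edges have i.i.d.\ weights.
If a weight vanishes with probability $p$, then the flat part ends in the direction $(p,1-p)$.

For Bernoulli$(1/2)$ weights, \cite{RVV26} proved that the passage times around this direction
converge under $0:1:2$ scaling to the \emph{Brownian web landscape}.
This is the point to half-line form of the Brownian web distance, which counts
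how many times one has to change paths in the Brownian web, and which \cite{VV26}
obtained as the limit of the random walk web distance.
When the weights are updated by independent Poisson clocks, Theorem 2.12 of \cite{RVV26} gives
the joint convergence of both lattice distances at finitely many dynamical times.
Convergence in the Skorokhod topology is conjectured after that theorem.
Problem 10.4 of the same paper asks for it again, and also for a proof that the limit is c\`adl\`ag.

We solve this problem and go beyond it in three ways.
First, the limit is identified at every dynamical time:
it is the distance defined by the dynamical Brownian web at that time, even if the time is exceptional.
Second, the weights may have any distribution with an atom at zero and a gap above it.
Without a gap, the passage times tend to zero.
At a single dynamical time, our theorem contains the statement of Conjecture 10.2 of \cite{RVV26}.
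Third, we prove the convergence of the passage time between two fixed points as a process,
and we compute the mean jump rates of its limit.

The underlying webs are known to converge as processes for $p=1/2$, by \cite{RS24}.
This is not enough, since the distance is not a continuous function of the web:
one can change paths only where a forward path touches a dual path,
and an arbitrarily small perturbation can destroy such a contact.
We work on the lattice instead, with the set of sites from which a given interval
can be reached with at most $k$ changes.
In Section \ref{s:pivotal} we show that the number of sites which are pivotal for this set
over $n$ steps, divided by $\sqrt n$, is uniformly integrable.
On the dynamical time scale of the limit, the set therefore changes $O(1)$ times,
and rarely twice in quick succession.

The estimate remains valid if changes are allowed only at a fraction of the sites,
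and also if they may be long jumps.
Sections \ref{s:webs} and \ref{s:static} show that these variants have the same limit
at a fixed dynamical time, and Section \ref{s:skorokhod} extends this to all times at once.
The first variant handles general weights.
The second one is stable under small perturbations of the web, and it identifies the limit at exceptional times.
Fixed endpoints are treated in Section \ref{s:fixed}.

The dynamical Brownian web is due to \cite{HW09} and \cite{NRS10}.
The description of distance balls by reflected walks is from \cite{VV26},
and the reflection of a forward path off a dual path goes back to \cite{STW00}.
Counting pivotal sites to control a dynamical model is a standard idea,
see \cite{HPS97}, \cite{JS16} and \cite{GPS18}.
In the static setting, \cite{B25} gives another proof of convergence to the Brownian web distance
which covers further lattice models, and \cite{R26} studies the critical direction
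by Fredholm determinants.

\section{Model and main results}

\subsection{Lattice distances}

Let $\mu$ be a probability measure on $[0,\infty]$ with $p=\mu(\{0\})\in(0,1)$.
Let $\nu$ be $\mu$ conditioned to be positive, and assume that $v=\min\operatorname{supp}\nu$ is finite.
Thus $\mu$ has a gap above zero exactly if $v>0$. We put
\begin{equation}
m=2p-1,\qquad\sigma^2=4p(1-p).
\end{equation}

The points of $\Z^2_\e=\{(i,j)\in\Z^2:i+j\mbox{ even}\}$ are called sites, and the second coordinate is time.
Each site has an \emph{arrow} $\omega_{ij}\in\{-1,1\}$ with $P(\omega_{ij}=1)=p$
and a \emph{toll} $c_{ij}$ with law $\nu$, all independent.
Give weight $0$ to the directed edge from $(i,j)$ to $(i+\omega_{ij},j+1)$
and weight $c_{ij}$ to the edge from $(i,j)$ to $(i-\omega_{ij},j+1)$.
The \emph{random walk web distance} $D^\RW(i,j;k,l)$ is the least weight of a directed path
from $(i,j)$ to $(k,l)$, with $\min\emptyset=\infty$.
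The \emph{Sepp\"al\"ainen--Johansson distance} $D^\SJ$ is defined in the same way
after setting the weights of all up-left edges to zero.
The up-right edges then have i.i.d.\ weights with law $\mu$,
so this is the usual model rotated by $45^\circ$.

For $l\ge j$ and $k\ge i-(l-j)$, we have
\begin{equation}\label{halfline}
D^\SJ(i,j;k,l)=\min_{k'\ge k}D^\RW(i,j;k',l).
\end{equation}
This is Proposition 2.1 of \cite{RVV26}, whose proof works for any tolls.
Indeed, given a path for the left-hand side, follow the arrows and pay a toll only when it is
needed to stay weakly to the right of this path. The given path pays the same toll.
Conversely, follow a path for the right-hand side until $(k,l)$ can be reached by up-left edges alone.

\subsection{Brownian web distance}

We use the space of continuous $[-\infty,\infty]$-valued paths $\pi$ with starting times $s_\pi$
from \cite{FINR04}, with the metric
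\begin{equation}\label{pathmetric}
|\tanh s_\pi-\tanh s_{\pi'}|\vee
\sup_r\frac{|\tanh\pi(r\vee s_\pi)-\tanh\pi'(r\vee s_{\pi'})|}{1+|r|}.
\end{equation}
Its compact subsets form the space $\cH$ with the Hausdorff metric.
The Brownian web is the random element of $\cH$ obtained as the closure of
coalescing Brownian motions started from a countable dense set.

For $\Gamma\in\cH$ and $z=(x,s;y,t)\in\R^4$ with $s<t$, let $D[\Gamma](z)$ be the least $k$
for which there are times $s=t_0<\dots<t_{k+1}=t$ and paths $\gamma_0,\dots,\gamma_k\in\Gamma$,
with $\gamma_i$ defined and finite on $[t_i,t_{i+1}]$, such that
\begin{equation}\label{concat}
\gamma_0(s)=x,\qquad\gamma_{i-1}(t_i)=\gamma_i(t_i)\quad(1\le i\le k),\qquad\gamma_k(t)=y.
\end{equation}
We set $D[\Gamma](x,s;x,s)=0$, and $D[\Gamma]=\infty$ in all other cases.
For a function $f$ on $\R^4$, let
\begin{equation}
\Phi f(x,s;y,t)=\inf_{y'\ge y}f(x,s;y',t).
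\end{equation}
If $\Gamma$ is the Brownian web, then $D[\Gamma]$ is the lower semicontinuous Brownian web distance
and $\Phi D[\Gamma]$ is the Brownian web landscape.

Let $\cE$ be the space of lower semicontinuous functions $\R^4\to[0,\infty]$ with the epigraph topology.
That is, $f_n\to f$ if $\liminf f_n(z_n)\ge f(z)$ whenever $z_n\to z$,
and every $z$ has a sequence $z_n\to z$ with $\limsup f_n(z_n)\le f(z)$.
This space is compact and metrizable, see Chapter 7 of \cite{RW98}, and we fix a metric $d$ on it.
Convergence in $\cE$ implies convergence in the space $(\cE_*,d_*)$ of \cite{RVV26} by their Lemma 3.1,
so our theorems also hold in $\cE_*$.

We write $|z|$ for the maximum norm.
Call $f,g\in\cE$ \emph{$\eps$-close} if for every $z$ with $|z|\le1/\eps$ and $f(z)\le1/\eps$
there is a $z'$ with $|z'-z|\le\eps$ and $g(z')\le f(z)+\eps$, and the same holds with $f$ and $g$ exchanged.
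By passing to convergent subsequences, one sees that $d(f_n,g_n)\to0$ if and only if
for each $\eps>0$ the functions $f_n$ and $g_n$ are eventually $\eps$-close.

\subsection{Dynamical distances}

In the $n$th model, each site resamples its arrow and its toll at the times of an independent
Poisson process of rate
\begin{equation}
\lambda_n=\frac2{\sigma\sqrt n}.
\end{equation}
The dynamical time is denoted by $\tau$, and the process starts from its stationary law.
We rescale the plane by
\begin{equation}\label{scaling}
(i,j)\mapsto\left(\frac{i-mj}{\sigma\sqrt n},\frac jn\right).
\end{equation}
Let $Y_n(\tau)\in\cH$ be the closure of the set of rescaled, linearly interpolated paths
which follow the arrows at dynamical time $\tau$. We call these \emph{arrow paths}.
Let $D^\RW_n(\tau)$ and $D^\SJ_n(\tau)$ be the two distances in rescaled coordinates,
extended by $\infty$ off the lattice.
Rounding the arguments instead would give $O(n^{-1/2})$-close functions and the same theorems.
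These processes are c\`adl\`ag, because a bounded region sees finitely many updates in bounded time.
For $p=1/2$ and $c_{ij}=1$, the arrows flip at rate $n^{-1/2}$, and we recover the model of \cite{RVV26}.

We recall the limit of the webs from Section 3 of \cite{HW09}.
Two Brownian motions $X,X'$ in a common filtration are \emph{$\theta$-coupled} if
\begin{equation}\label{coupled}
\langle X,X'\rangle(t)=\int^t\mathbf 1_{X(r)=X'(r)}\,\d r
\quad\mbox{and}\quad
|X-X'|-2\theta\langle X,X'\rangle\mbox{ is a martingale}
\end{equation}
from the time when both have started. For $\theta=0$ they coalesce.
Consider two finite families of Brownian motions in a common filtration, with given starting points,
which coalesce within each family and are pairwise $\theta$-coupled across the families.
Their joint law is unique. Two Brownian webs are $\theta$-coupled if
their paths from deterministic points have these laws.

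The \emph{dynamical Brownian web} $(W(\tau))_{\tau\ge0}$ is the stationary Markov process in $\cH$
for which $W(\tau)$ and $W(\tau')$ are $|\tau-\tau'|$-coupled Brownian webs,
see \cite{HW09} and \cite{NRS10}.
We take its c\`adl\`ag version, which exists by \cite{RS24}, and define for all $\tau\ge0$
\begin{equation}
D^\Br(\tau)=D[W(\tau)],\qquad\cB(\tau)=\Phi D[W(\tau)].
\end{equation}
The value of $\cB(\tau)$ at $z$ is written as $\cB(z;\tau)$, and similarly for other distances.

\subsection{Results}

The first theorem concerns the functions just defined, without any modification at exceptional times.

\begin{theorem}\label{thm:cadlag}
Almost surely, $\tau\mapsto D^\Br(\tau)$ and $\tau\mapsto\cB(\tau)$ are c\`adl\`ag functions
from $[0,\infty)$ to $\cE$.
Their left limits at every $\tau>0$ are $D[W(\tau-)]$ and $\Phi D[W(\tau-)]$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
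If $v>0$, then
\begin{equation}
\bigl(Y_n(\tau),D^\RW_n(\tau),D^\SJ_n(\tau)\bigr)_{\tau\ge0}
\stackrel\d\Longrightarrow
\bigl(W(\tau),vD^\Br(\tau),v\cB(\tau)\bigr)_{\tau\ge0}
\end{equation}
in the Skorokhod $J_1$ topology on c\`adl\`ag functions from $[0,\infty)$ to $\cH\times\cE\times\cE$.
\end{theorem}

Epigraph convergence does not by itself control the value at a given point.
For the Sepp\"al\"ainen--Johansson distance, this value converges too.
Let $f_k$ be the density of the largest eigenvalue of a $k\times k$ GUE matrix $H$,
whose law is proportional to $e^{-\operatorname{tr}H^2/2}\,\d H$.

\begin{theorem}\label{thm:fixed}
Fix $z=(x,s;y,t)$ with $s<t$, and let $z_n\to z$ be pairs of rescaled sites.
\begin{enumerate}
\item For every $v\ge0$, the process $(D^\SJ_n(z_n;\tau))_{\tau\ge0}$ converges in distribution
to $(v\cB(z;\tau))_{\tau\ge0}$ in the Skorokhod topology.
\item Almost surely, $\tau\mapsto\cB(z;\tau)$ is a finite, right-continuous step function with jumps $\pm1$.
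For each $T$, there is a random neighbourhood of $z$ on which $\cB(\cdot\,;\tau)$ is constant for every $\tau\le T$.
\item For $k\ge0$, the expected number of jumps of $\cB(z;\cdot)$ between the values $k$ and $k+1$
during $[0,T]$ is
\begin{equation}\label{rate}
2T\sqrt{t-s}\;f_{k+1}\!\left(\frac{y-x}{\sqrt{t-s}}\right).
\end{equation}
\end{enumerate}
\end{theorem}

In particular, $\tau\mapsto\cB(\tau)$ does have jumps,
and the gap in $\mu$ is necessary for a nonzero limit of the passage time under this scaling.

Below, $C$ and $c$ are positive constants which may change from line to line.
When we use Skorokhod's representation theorem, we keep the lattice variables on the new
probability space by sampling them from their conditional laws.

\section{Pivotal sites}\label{s:pivotal}

This section contains the main estimate, Proposition \ref{prop:pivotal}, and its consequence for the dynamics.
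We work in lattice units.

A \emph{rule} is a pair $(q,\ell)$, where $q\in(0,1]$, $\ell$ is a positive odd integer,
and $q=1$ or $\ell=1$.
Each site is \emph{marked} with probability $q$, independently of the other sites and of the arrows.
A step along an arrow is free.
A \emph{switch} is a step from a marked site $(i,j)$ to any site $(i',j+1)$ with $|i'-i|\le\ell$, and it costs one.
We denote the resulting distance by $D^{q,\ell}$ and its rescaled version by $D^{q,\ell}_n$.
In the dynamics, the mark is resampled together with the arrow.
If the marked sites are those with toll at most $v+\eps$, then $q=\nu([0,v+\eps])>0$ and
\begin{equation}\label{sandwich}
D^{1,\ell}\le D^{1,1}\le D^{q,1},\qquad vD^{1,1}\le D^\RW\le(v+\eps)D^{q,1}.
\end{equation}

An \emph{interval} is a set of consecutive sites with the same time. It may be empty or a half-line.
Fix a rule, an integer $k\ge0$ and a target interval $J$ at time $t$.
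For $r\le t$, the \emph{ball} $R_j(r)=R^J_j(r)$ is the set of sites at time $r$
from which $J$ can be reached with at most $j$ switches. Let $\bR(r)=(R_0(r),\dots,R_k(r))$.
With $R_{-1}=\emptyset$, we have
\begin{equation}\label{recursion}
R_j(r-1)=\sP R_j(r)\cup\sS R_{j-1}(r),
\end{equation}
where $\sP A$ is the set of sites whose arrow points into $A$,
and $\sS A$ is the set of sites from which a switch leads into $A$.

The balls are nested intervals.
Indeed, if $A$ is an interval, then any set which contains all sites with both upper neighbours in $A$,
and only sites with at least one upper neighbour in $A$, is an interval.
For $\ell=1$ this applies to \eqref{recursion} directly.
For $q=1$ it applies to the union of $\sP R_j(r)$ with the two lower neighbours of a site of $R_{j-1}(r)$,
and this union meets the interval $\sS R_{j-1}(r)$.

Every finite set $A$ satisfies $E|\sP A|=|A|$.
If $A$ is a finite interval, then $u\mapsto|\sP^uA|$ is a lazy random walk absorbed at zero,
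whose steps $+1$ and $-1$ have probability $p(1-p)$ each.
The usual bound on its lifetime, applied to single sites, gives for every set $A$
\begin{equation}\label{survival}
P(\sP^uA\ne\emptyset)\le C|A|u^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:pivotal}
Let $s<t$, and let $N$ be the number of sites at which some change of the arrow and the mark alters $\bR(s)$.
For every random variable $h$ with values in $[0,1]$,
\begin{equation}\label{pivotalbound}
E[Nh]\le C\sqrt{t-s}\,(Eh)^{1/4},
\end{equation}
where $C$ depends only on $p$ and $k$.
\end{proposition}

The proof rests on a bound for the lifetime of a one-site perturbation.

\begin{lemma}\label{lemma:lifetime}
Let $J$ be an interval of $w\in\{1,2,\dots,\infty\}$ sites at time $t$,
and let $J^-$ be $J$ with one endpoint removed. Then for $u\ge0$,
\begin{equation}
P\bigl(\bR^J(t-u)\ne\bR^{J^-}(t-u)\bigr)\le C\left((u+1)^{-1/2}+w^{-1}\right),
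\end{equation}
where $C$ depends only on $p$ and $k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:lifetime}]
Let $\Delta_j(r)=R^J_j(t-r)\setminus R^{J^-}_j(t-r)$.
The ball of a union of targets is the union of their balls.
Hence $\Delta_j(r)$ shrinks if $J$ is extended on the side opposite to the removed endpoint.
We may thus assume that $w<\infty$, and by increasing $C$ also that $w\ge2$ and $u\ge(k+2)^2$.
We first show that
\begin{equation}\label{meandiff}
E|\Delta_j(r)|\le C(1+\sqrt u/w),\qquad j\le k\le r\le u.
\end{equation}
Put $g(w)=E|R^J_j(t-r)|$.
By translation invariance, $E|\Delta_j(r)|=g(w)-g(w-1)$, and we have just seen that this is nonincreasing in $w$.
Therefore $E|\Delta_j(r)|\le(g(w)-g(1))/(w-1)$, and \eqref{meandiff} follows from
\begin{equation}\label{gbounds}
g(1)\ge j\ell-j,\qquad g(w)\le w+j\ell+C\sqrt u.
\end{equation}

The first bound is trivial for $\ell=1$.
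For $q=1$, the ball of level $j$ of a single site has at least $j\ell+1$ sites after $j$ steps,
and $\sP$ preserves the expected size afterwards.

For the second bound, let $b$ be the right endpoint of $J$, and let $b+b_j(r)-mr$ be the right endpoint
at time $t-r$ of the ball of level $j$ with target $(-\infty,b]$. By \eqref{recursion},
\[
b_j(r+1)\le\max\bigl(b_j(r)+m-\zeta_j(r),\,b_{j-1}(r)+\ell+1\bigr),
\]
where $\zeta_j(r)$ is the arrow at the lower right neighbour of this endpoint,
and the second term is absent for $j=0$.
For fixed $j$, these arrows are i.i.d.\ with mean $m$.
If $S_j$ is the random walk with steps $m-\zeta_j(r)$, then
\[
\max_{r\le u}b_j(r)\le\max_{r\le u}b_{j-1}(r)+\ell+1+2\max_{r\le u}|S_j(r)|.
\]
Hence $E\max_{r\le u}b_j(r)\le j\ell+C\sqrt u$.
The left endpoint is treated symmetrically. As neighbouring sites are at distance two, this proves \eqref{gbounds}.

Now let $u_j=\lfloor(j+1)u/(k+2)\rfloor$, and let $G_j$ be the event that
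$\Delta_0(u_j),\dots,\Delta_{j-1}(u_j)$ are all empty, for $0\le j\le k+1$.
The event $G_0$ is certain, and the lemma is a bound on $P(G_{k+1}^c)$.
On $G_j$ the balls of levels below $j$ agree at all later steps.
The second terms in \eqref{recursion} then agree for level $j$,
so $\Delta_j(r+1)\subset\sP\Delta_j(r)$ for $r\ge u_j$.
By independence of the time levels, \eqref{survival} and \eqref{meandiff},
\[
P(G_j\setminus G_{j+1})\le C(u_{j+1}-u_j)^{-1/2}E|\Delta_j(u_j)|\le C(u^{-1/2}+w^{-1}).
\]
Summing over $j\le k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pivotal}]
Let $\cF_r$ be generated by the arrows and marks at times at least $r$.
For $s\le r<t$, let $w_r$ be the size of the smallest nonempty ball in $\bR(r+1)$,
and let $w_r=\infty$ if all are empty.
For $s\le s'\le r$, let $\chi(r,s')$ be the indicator that some change at one site of time $r$ alters $\bR(s')$.
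It is $\cF_{s'}$-measurable, and $\chi(r,s)\le\chi(r,s')$.

A change at a site $a$ of time $r$ affects $\bR(r)$ only through the membership of $a$.
It has no effect if the two upper neighbours of $a$ belong to the same balls.
This leaves at most $2(k+1)$ candidates for $a$, each with at most three possible changes.
Suppose that one such change alters $\bR(r)$.
Of the two versions of $\bR(r)$, consider the larger one. Let $i$ be the lowest level at which it contains $a$,
and let $I$ be its ball of level $i$.
The smaller version has the interval $I\setminus\{a\}$ at level $i$, so $a$ is an endpoint of $I$.
Also, $R_i(r+1)$ is nonempty, so $|I|\ge\max(1,w_r-1)\ge w_r/2$.
At time $s'$, the two versions of the ball of level $j\ge i$ differ by a subset of
$R^I_{j-i}(s')\setminus R^{I\setminus\{a\}}_{j-i}(s')$, and the lower levels agree.
Lemma \ref{lemma:lifetime}, applied conditionally on $\cF_r$, yields
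\begin{equation}\label{chibound}
E[\chi(r,s')\mid\cF_{r+1}]\le C\left((r-s'+1)^{-1/2}+w_r^{-1}\right).
\end{equation}

For $V>0$, we have $N\le2(k+1)(N'+N'')$ with
\[
N'=\sum_{r=s}^{t-1}\chi(r,s)\mathbf 1_{w_r<V},\qquad
N''=\sum_{r=s}^{t-1}\chi(r,s)\mathbf 1_{w_r\ge V}.
\]
While $i$ is the lowest nonempty level, $|R_i|$ performs the lazy walk described before \eqref{survival},
and once this walk reaches zero, the level stays empty.
From $w$, the walk reaches zero before returning to $w$ with probability $p(1-p)/w$.
Hence the expected number of $r$ with $w_r=w$ is at most $Cw$ for every finite $w$.
In \eqref{chibound} with $s'=s$, the terms $w_r^{-1}$ thus contribute at most $CV$ to $EN'$.
The terms $(r-s+1)^{-1/2}$ contribute at most $CV$ when $r-s+1\le V^2$,
and at most $CV^{-1}\sum_{w<V}w$ otherwise. So
\begin{equation}\label{Nprime}
EN'\le CV.
\end{equation}

For $r'<r$, we use $\chi(r,s)\chi(r',s)\le\chi(r,r'+1)\chi(r',s)$ and condition first on $\cF_{r'+1}$
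and then on $\cF_{r+1}$. By \eqref{chibound}, the expected product of the terms $r$ and $r'$ of $N''$ is at most
\[
C\left((r-r')^{-1/2}+V^{-1}\right)\left((r'-s+1)^{-1/2}+V^{-1}\right).
\]
With $M=t-s$, summation gives $E(N'')^2\le C(\sqrt M+M/V)^2$.
Together with \eqref{Nprime} and the Cauchy--Schwarz inequality,
\[
E[Nh]\le CV+C(\sqrt M+M/V)(Eh)^{1/2}.
\]
The choice $V=\sqrt M(Eh)^{1/4}$ proves \eqref{pivotalbound}.
\end{proof}

\begin{corollary}\label{cor:changes}
Let $K\ge1$, and let $\Xi_n$ be a list of at most $K$ vectors $\bR(s)$,
each with its own rule, target and times, such that $k\le K$ and $t-s\le Kn$.
Rules with $q<1$ are assumed to use the same marks.
In the $n$th dynamics, the following hold with $C$ depending only on $p$ and $K$.
\begin{enumerate}
\item The expected number of times in $[0,T]$ at which $\Xi_n$ changes is at most $CT$.
\item The expected number of these changes which are followed by another one within time $\delta$
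is at most $CT\delta^{1/4}$.
\item If $A$ is an event determined by $\Xi_n$, then the probability that $A$ occurs at some $\tau\le T$
is at most $C(1+T)P(A)^{1/4}$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:changes}]
The list is a function of finitely many arrows and marks, which form a stationary reversible Markov chain.
Let $\varrho$ be the rate at which $\Xi_n$ changes, as a function of the current configuration.
It is at most $\lambda_n$ times the number of pivotal sites,
so $E[\varrho h]\le C(Eh)^{1/4}$ for $0\le h\le1$ by Proposition \ref{prop:pivotal}.
Let $h$ be a function of the configuration, and add up its values just after each change of $\Xi_n$ in $[0,T]$.
By reversibility, this sum has mean $TE[\varrho h]$.

The choice $h=1$ gives the first claim.
For the second, let $h$ be the conditional probability of a change within time $\delta$, so that $Eh\le C\delta$.
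For the third, take $h=\mathbf 1_A$ and note that $A$ must occur at time $0$ or just after a change.
\end{proof}

\section{Convergence of the webs}\label{s:webs}

Here we bound the oscillation of paths uniformly in dynamical time,
and we extend the finite dimensional convergence of the webs from $p=1/2$ to all $p$.
From now on, coordinates are rescaled by \eqref{scaling} unless stated otherwise.

Fix odd integers $\ell_n=o(\sqrt n)$.
For an integer $L\ge1$ and $0<\delta\le2L$, let $\osc_n(L,\delta)$ be the supremum of $|\gamma(r)-\gamma(r')|$
over all $\tau\le L$, all paths $\gamma$ which have at most $L$ switches of the rule $(1,\ell_n)$ at dynamical time $\tau$,
and all $r,r'\in[-L,L]$ with $|r-r'|\le\delta$ and $|\gamma(r)|\le L$.

\begin{lemma}\label{lemma:osc}
For each $L$, the sequence $\osc_n(L,2L)$ is tight, and for each $\eps>0$,
\begin{equation}
\lim_{\delta\to0}\limsup_{n\to\infty}P(\osc_n(L,\delta)>\eps)=0.
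\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:osc}]
Suppose that $\osc_n(L,\delta)>h$, and put $h'=h/(6L+6)$.
The switches have size $o(1)$. For large $n$, one of the at most $L+1$ pieces between switches
therefore covers an interval of length $3h'$ inside $[-L-h,L+h]$.
So there are $a\in h'\Z$ and $b\in\delta\Z$, with $|a|\le L+h$ and $|b|\le L+\delta$,
such that an arrow path at some $\tau\le L$ takes both values $a\pm h'$ during $[b,b+2\delta]$.

Let $\omega^+$ and $\omega^-$ be the sitewise maximum and minimum of the arrows over $\tau\le L$.
Each is an i.i.d.\ field whose mean is within $2\lambda_nL$ of $m$, so its rescaled paths have bounded drift.
An arrow path cannot cross a path of $\omega^+$ from left to right, nor a path of $\omega^-$ from right to left.
Hence one of the paths of $\omega^\pm$ from a site just below $(a,b)$ leaves $(a-h',a+h')$ by time $b+2\delta$.
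By Hoeffding's maximal inequality and a union bound over $a$ and $b$,
\[
\limsup_{n\to\infty}P(\osc_n(L,\delta)>h)\le C\delta^{-1}(1+h^{-1})e^{-ch^2/\delta}
\qquad\mbox{for }h\ge C\delta,
\]
with constants depending on $p$ and $L$. Both claims follow.
\end{proof}

Call $\Gamma\in\cH$ \emph{proper} if each of its paths which is finite at one real time
is finite at all real times of its domain.
In any coupling, tightness gives $\liminf_n\osc_n(L,2L)<\infty$ for all $L$ almost surely.
On this event, if $\tau_n$ is bounded and $Y_n(\tau_n)\to\Gamma$, then $\Gamma$ is proper.

\begin{proposition}\label{prop:fdd}
The finite dimensional distributions of $(Y_n(\tau))_{\tau\ge0}$ converge to those of $(W(\tau))_{\tau\ge0}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:fdd}]
{\bf Finitely many paths.}
We follow the martingale method of \cite{HW09}.
Take finitely many arrow paths with convergent starting points, each at dynamical time $0$ or $\tau$.
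For two of them, $X_n$ and $X_n'$, let $\theta\in\{0,\tau\}$ be the difference of their dynamical times.
Let $nA_n(t)$ be the number of steps before time $t$ which they take from a common site.
At such a site, their arrows have correlation $e^{-\lambda_n\theta}$
and differ with probability $\sigma^2(1-e^{-\lambda_n\theta})/2$. At different sites they are independent.
Thus, at lattice times and in the filtration of both arrow fields,
\[
X_n,\qquad X_n^2-t,\qquad X_nX_n'-e^{-\lambda_n\theta}A_n,\qquad
|X_n-X_n'|-\sigma\sqrt n\,(1-e^{-\lambda_n\theta})A_n
\]
are martingales. All these processes are tight and have bounded moments.
In a joint subsequential limit, the paths are Brownian motions in a common filtration,
$\langle X,X'\rangle=A$, and $|X-X'|-2\theta A$ is a martingale.
Moreover, $A$ is constant while $X\ne X'$.
By the occupation time formula, $\d\langle X-X'\rangle=2(\d t-\d A)$ does not charge $\{X=X'\}$.
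Hence $\d A=\mathbf 1_{X=X'}\,\d t$, and \eqref{coupled} holds. This determines the limit law.

{\bf One and two webs.}
For fixed $t>0$, let $\eta$ be the number of distinct positions at time $t_0+t$ of the paths
which meet $[a,a+\eps]\times\{t_0\}$.
By Theorem 2.2 of \cite{FINR04}, noncrossing path families converge to the Brownian web if
their paths from finitely many points converge to coalescing Brownian motions and
\[
\limsup_n\sup_{a,t_0}P(\eta\ge2)=o(1),\qquad\limsup_n\sup_{a,t_0}P(\eta\ge3)=o(\eps)
\qquad\mbox{as }\eps\to0.
\]
In lattice units, we have to consider walks of length $u\sim nt$ from $K=O(\eps\sqrt n)$ consecutive sites.
The difference of two walks is a lazy symmetric walk until they meet, so $P(\eta\ge2)\le CKu^{-1/2}\le C\eps$.
For three walks with gaps $g_1$ and $g_2$, the process $g_1(r)g_2(r)+\sigma^2r$ is a martingale until the first meeting.
The mean of the meeting time is therefore at most $g_1(0)g_2(0)/\sigma^2$.
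If $\eta\ge3$, then two neighbouring walks and the rightmost walk remain distinct.
Markov's inequality and a union bound give $P(\eta\ge3)\le CK^2/u\le C\eps^2$.
So $Y_n(0)$ converges to the Brownian web.
By the first step, $(Y_n(0),Y_n(\tau))$ converges to a $\tau$-coupled pair.

{\bf Several webs.}
Let $Q^n_\tau$ be the semigroup of the arrows and $Q_\tau$ that of $W$. Both are self-adjoint.
For bounded continuous functions $\varphi,\psi$ on $\cH$,
\begin{multline*}
\|Q^n_\tau(\varphi\circ Y_n)-\psi\circ Y_n\|_2^2\\
=E[\varphi(Y_n(0))\varphi(Y_n(2\tau))]-2E[\psi(Y_n(0))\varphi(Y_n(\tau))]+E[\psi(Y_n(0))^2].
\end{multline*}
By the convergence of pairs, this tends to $\|Q_\tau\varphi-\psi\|_2^2$, which is arbitrarily small for suitable $\psi$.
Consider $E\prod_{i\le j}\varphi_i(Y_n(\tau_i))$ with $\tau_1<\dots<\tau_j$.
By the Markov property, we may replace the last factor by $\psi(Y_n(\tau_{j-1}))$ with an arbitrarily small limiting error,
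and the same replacement works for $W$. Induction on $j$ completes the proof.
\end{proof}

\section{Convergence at a fixed dynamical time}\label{s:static}

The next proposition says that the limit does not depend on the rule.
For $p=1/2$ and the rule $(1,1)$, it is Theorem 1.4 of \cite{VV26}.
We omit the dynamical time from the notation.

\begin{proposition}\label{prop:static}
Let $(q,\ell_n)$ be rules with $q$ fixed and $\ell_n=o(\sqrt n)$. Then
\begin{equation}
(Y_n,D^{1,1}_n,D^{q,\ell_n}_n)\stackrel\d\Longrightarrow(W,D[W],D[W]).
\end{equation}
\end{proposition}

We need two lemmas. The first is deterministic.
Its first part is the compactness argument in the proof of Theorem 3.2 of \cite{RVV26}.

\begin{lemma}\label{lemma:det}
Consider deterministic arrow configurations whose rescaled webs $Y_n$ converge to a proper $\Gamma\in\cH$.
\begin{enumerate}
\item If $\ell_n=o(\sqrt n)$ and $z_n\to z$, then $\liminf D^{1,\ell_n}_n(z_n)\ge D[\Gamma](z)$.
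\item If $\liminf\ell_n/\sqrt n>0$, then every $z$ has a sequence $z_n\to z$ with
$\limsup D^{1,\ell_n}_n(z_n)\le D[\Gamma](z)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:det}]
\begin{enumerate}
\item
We may pass to a subsequence along which the distance has a constant finite value $k$.
The union of the $Y_n$ is relatively compact. Along a further subsequence, the $k+1$ arrow paths used by an optimal path
converge to $\gamma_0,\dots,\gamma_k\in\Gamma$, and the times of the switches converge to $t_1\le\dots\le t_k$.
Since $\gamma_0(s)=x$ and $\Gamma$ is proper, $\gamma_0$ is finite.
The switches have size $o(1)$, so $\gamma_1(t_1)=\gamma_0(t_1)$ and $\gamma_1$ is finite, and so on.
We obtain \eqref{concat} after deleting the pieces of zero duration.
If no piece remains, then $(x,s)=(y,t)$.

\item
Given paths as in \eqref{concat}, approximate each $\gamma_i$ by arrow paths and each $t_i$ by lattice times
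at which these are defined.
Consecutive arrow paths are at distance $o(1)$ at those times, so for large $n$ one switch joins them.\qedhere
\end{enumerate}
\end{proof}

In lattice units, a \emph{dual path} lives on $\Z^2\setminus\Z^2_\e$ and steps from $(i,j+1)$ down to $(i-\omega_{ij},j)$.
It has i.i.d.\ steps and never crosses an arrow path.
An arrow path $\pi$ has a \emph{contact} with a dual path $\wh\pi$ at time $j$ if $\pi(j)=\wh\pi(j+1)$.
The contact is marked if the site $(\pi(j),j)$ is marked.
A switch at this site then leads to the other side of $\wh\pi$.

Let $\alpha=(a_0,a_1,a_2,b,y,L)$ with $a_0<a_1<a_2<b$, where the times are rounded to lattice times.
Let $\wh\pi_n$ be the rescaled dual path from a dual site nearest to $(y,b)$.
Consider the arrow paths $\pi$ which start before $a_0$, satisfy $|\pi(a_1)|\le L$,
and have no marked contact with $\wh\pi_n$ during $[a_1,a_2]$.
Let $Z^\alpha_n$ be the infimum of $|\pi(r)-\wh\pi_n(r)|$ over these paths and over $r\in[a_1,a_2]$, truncated at $1$.

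\begin{lemma}\label{lemma:contact}
For fixed $q>0$ and $\alpha$, we have $\limsup_nP(Z^\alpha_n<\eps)\le C\eps$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:contact}]
By \eqref{survival}, the expected number of sites in $[-L,L]\times\{a_1\}$ reached from time $a_0$ is bounded.
This set of sites is independent of the arrows and marks from time $a_1$ on.
So it suffices to prove the bound for the path $\pi$ from one given site at time $a_1$, uniformly in this site.

Pass to lattice units, write $[j_1,j_2]$ for the time window, and put $h=\eps\sigma\sqrt n$.
Let $S$ start at the same site as $\pi$ and copy its steps, except that at contacts it uses
independent arrows with the same law.
Away from contacts, $\pi$ uses arrows which $\wh\pi_n$ has not revealed.
Hence $S$ is a random walk independent of $\wh\pi_n$.

Suppose that $\pi$ is to the left of $\wh\pi_n$. It then steps left at every contact.
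If there are at most $h$ contacts in the window, then $\pi\le S\le\pi+2h$ there.
If $\pi$ also comes within $h$ of $\wh\pi_n$, it follows that
\[
-h\le\max_{j_1\le j\le j_2}\bigl(S(j)-\wh\pi_n(j)+\wh\pi_n(j_2)\bigr)-\wh\pi_n(j_2)\le2h.
\]
The maximum is independent of $\wh\pi_n(j_2)$, which is the position of a random walk after about $n(b-a_2)$ steps.
This event therefore has probability at most $C(h+1)/\sqrt n$.
The case in which $\pi$ is on the right is symmetric.
Finally, the probability that there are more than $h$ contacts and none is marked is at most $(1-q)^h\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static}]
By Proposition \ref{prop:fdd}, Lemma \ref{lemma:contact} and Skorokhod's representation,
every subsequence has a further subsequence and a coupling in which almost surely
$Y_n\to W$ and $\liminf Z^\alpha_n>0$ for all rational $\alpha$.
In view of \eqref{sandwich} and the first part of Lemma \ref{lemma:det}, it is enough to find, for every $z$,
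a sequence $z_n\to z$ with $\limsup D^{q,1}_n(z_n)\le D[W](z)$.
We use the classification of points of the Brownian web in \cite{TW98} and \cite{FINR06}.
It implies that almost surely, any point visited by a path of $W$ strictly after its starting time
is the starting point of at most two paths of $W$.

We may assume that $s<t$ and $D[W](z)=k<\infty$. Take $\gamma_i$ and $t_i$ as in \eqref{concat},
with $\gamma_i$ restricted to $[t_i,\infty)$.
We claim that for each $i\le k$ there are lattice paths with $i$ switches of the rule $(q,1)$,
whose starting points tend to $(x,s)$ and whose last pieces are arrow paths $\pi_n\to\gamma_i$.
The case $i=k$ proves the proposition, and the case $i=0$ follows from $Y_n\to W$.

Assume the claim for some $i<k$.
By the minimality of $k$, there is a rational $b>t_{i+1}$ with $\gamma_i(b)\ne\gamma_{i+1}(b)$.
Say that $\gamma_i(b)<y'<\gamma_{i+1}(b)$ with $y'$ rational; the other case is symmetric.
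Choose arrow paths $\pi_n'\to\gamma_{i+1}$.
The dual path $\wh\pi_n$ from $(y',b)$ stays between $\pi_n$ and $\pi_n'$ down to the starting time of $\pi_n'$.
This time tends to $t_{i+1}$, where $\gamma_i$ and $\gamma_{i+1}$ agree.
Thus $\pi_n$ comes within $o(1)$ of $\wh\pi_n$ at times tending to $t_{i+1}$.

Take any rationals $t_i<a_0<a_1<t_{i+1}<a_2<b$ and $L>|\gamma_i(a_1)|$.
Since $\liminf Z^\alpha_n>0$, the path $\pi_n$ has a marked contact with $\wh\pi_n$ during $[a_1,a_2]$ for all large $n$.
Shrinking $[a_1,a_2]$, we find marked contacts at times tending to $t_{i+1}$.
Switch there, and let $\pi_n''$ be the arrow path which follows. It lies to the right of $\wh\pi_n$.
Every limit point of $\pi_n''$ is a path of $W$ which starts at $(\gamma_i(t_{i+1}),t_{i+1})$ and is at least $y'$ at time $b$.
Only two paths start at this point, namely $\gamma_{i+1}$ and the continuation of $\gamma_i$,
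and the latter is below $y'$ at time $b$. Hence $\pi_n''\to\gamma_{i+1}$, which proves the claim for $i+1$.
\end{proof}

\section{Convergence in the Skorokhod topology}\label{s:skorokhod}

We now combine the previous sections to obtain Theorems \ref{thm:cadlag} and \ref{thm:main}.

\begin{proposition}\label{prop:tight}
Let $(q,\ell_n)$ be rules with $q$ fixed and $\ell_n=o(\sqrt n)$.
The processes $X_n=(Y_n,D^{1,1}_n,D^{q,\ell_n}_n)$ are tight in the Skorokhod space
of c\`adl\`ag functions from $[0,\infty)$ to $\cH\times\cE\times\cE$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
The one-time marginals are tight by Proposition \ref{prop:fdd} and the compactness of $\cE$.
By Corollary 3.7.4 of \cite{EK86}, it remains to show the following for all $T,\eta>0$.
There is a $\delta'>0$ such that for large $n$, with probability at least $1-\eta$,
one can cover $[0,T)$ by consecutive intervals $[\tau_i,\tau_{i+1})$ of length more than $\delta'$
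on each of which $X_n$ oscillates by at most $\eta$.

Let $L\ge T+2$ be a large integer and let $\eps\in(0,1/2)$ be small.
By Lemma \ref{lemma:osc}, there is a $\delta\le\eps$ such that for large $n$ the event
\begin{equation}\label{goodosc}
\osc_n(L,2\delta)\le\eps
\end{equation}
has probability at least $1-\eta/2$.
Choose a bounded number of lattice times $s_0<s_1<\dots$ which split $[-L,L]$ into parts of length at most $\delta$.
Split $\R$ into finitely many \emph{cells}: intervals of length at most $\eps$ partitioning $[-L,L]$, and two half-lines.
Let $\Xi_n$ list the vectors $\bR(s_i)$ with $k=L$, for both rules, all $i<j$,
and all targets consisting of the sites of a cell at time $s_j$.
Assume \eqref{goodosc}, and let $\tau,\tau'\le L$ satisfy $\Xi_n(\tau)=\Xi_n(\tau')$.
We show that $X_n(\tau)$ and $X_n(\tau')$ are close.

Let $D_n$ be either of the two distances, and let $z=(x,s;y,t)$ satisfy $|z|\le L-1$ and $D_n(z;\tau)\le L$.
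Let $\gamma$ be an optimal path.
If $t-s\le2\delta$, then $|y-x|\le\eps$, and we take $z'=(x,s;x,s)$.
Otherwise, let $s_i<s_j$ be the first and last grid times in $[s,t]$.
Then $|\gamma(s_i)-x|\le\eps$ and $|\gamma(s_j)-y|\le\eps$, so the cell of $\gamma(s_j)$ is bounded.
The site $(\gamma(s_i),s_i)$ belongs to the ball of level $D_n(z;\tau)$ of this cell at dynamical time $\tau$,
and hence also at $\tau'$.
In both cases we obtain a $z'$ with $|z'-z|\le2\eps$ and $D_n(z';\tau')\le D_n(z;\tau)$.
So $D_n(\tau)$ and $D_n(\tau')$ are $\max(2\eps,1/(L-1))$-close.

Next, let $\pi$ be an arrow path at dynamical time $\tau$.
If it starts after the last grid time, let $\pi'$ be the arrow path at $\tau'$ from the same site.
Otherwise, let $s_i$ be the first grid time in its domain, and let $\pi'$ be the arrow path at $\tau'$ from $(\pi(s_i),s_i)$.
As the balls of level zero agree, $\pi$ and $\pi'$ lie in the same cell at all later grid times.
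At these times, $\tanh\pi$ and $\tanh\pi'$ differ by at most $\eps+1-\tanh L$.
By \eqref{goodosc}, each of them varies by at most the same amount over any subinterval of $[-L,L]$ of length $\delta$.
The distance \eqref{pathmetric} of $\pi$ and $\pi'$ is therefore at most $C(\eps+1/L)$ in both cases.

For suitable $L$ and $\eps$, the oscillation of $X_n$ between two changes of $\Xi_n$ is thus at most $\eta$.
By Corollary \ref{cor:changes}, the probability that $\Xi_n$ changes during $[0,\delta']$,
or that a change in $[0,T]$ is followed by another within $\delta'$, is at most $C\delta'+CT(\delta')^{1/4}$.
This is less than $\eta/2$ for small $\delta'$.
We may then take the times $\tau_i$ to be $0$, the changes of $\Xi_n$ before $T$,
and the earlier of the next change and $T+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cadlag} and \ref{thm:main}]
Dividing the tolls by $v$, we may assume that $v=1$.

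{\bf The limit at fixed times.}
Let $(\wt W,\wt D,\wt D')$ be a subsequential limit of the processes in Proposition \ref{prop:tight}.
The finite dimensional distributions converge at all times outside a countable set.
By Propositions \ref{prop:fdd} and \ref{prop:static}, $\wt W$ has the law of $W$,
and $\wt D(\tau)=\wt D'(\tau)=D[\wt W(\tau)]$ almost surely at each such time.
This determines the limit law, so the whole sequence converges.
By right continuity, $\wt D=\wt D'$. Consequently, for every $T$,
\begin{equation}\label{uniform}
\sup_{\tau\le T}d\bigl(D^{1,1}_n(\tau),D^{q,\ell_n}_n(\tau)\bigr)\to0\qquad\mbox{in probability}.
\end{equation}
By Skorokhod's representation, we may assume that almost surely there are increasing homeomorphisms
$\phi_n$ of $[0,\infty)$, tending to the identity locally uniformly, such that
\begin{equation}\label{coupling}
\bigl(Y_n(\phi_n(\tau)),D^{1,1}_n(\phi_n(\tau))\bigr)\to\bigl(W(\tau),\wt D(\tau)\bigr)
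\qquad\mbox{locally uniformly in }\tau.
\end{equation}

{\bf The limit at all times.}
Fix $T$. Let $\ell^i_n$ be the smallest odd integer above $\sqrt n/i$, and put
\[
U^i_n=\sup_{\tau\le T}d\bigl(D^{1,1}_n(\tau),D^{1,\ell^i_n}_n(\tau)\bigr),\qquad U^i=\liminf_{n\to\infty}U^i_n.
\]
We have $\lim_i\limsup_nEU^i_n=0$, since otherwise a diagonal sequence $\ell_n=o(\sqrt n)$ would violate \eqref{uniform}.
By Fatou's lemma, $\inf_iU^i=0$ almost surely.

Work on this event and on the one described after Lemma \ref{lemma:osc}.
Let $\tau_n\le T$ be any sequence for which $(Y_n(\tau_n),D^{1,1}_n(\tau_n))$ converges, say to $(\Gamma,f)$.
Then $\Gamma$ is proper, and $f\ge D[\Gamma]$ by the first part of Lemma \ref{lemma:det}.
For each $i$, choose a subsequence along which $U^i_n\to U^i$ and $D^{1,\ell^i_n}_n(\tau_n)$ converges to some $g_i\in\cE$.
Then $d(f,g_i)\le U^i$, and $g_i\le D[\Gamma]$ by the second part of Lemma \ref{lemma:det}.
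So $f$ is a limit of functions which are at most $D[\Gamma]$, and $f\le D[\Gamma]$. Hence $f=D[\Gamma]$.

Applying this to $\tau_n=\phi_n(\tau)$ and to $\tau_n=\phi_n(\tau-1/n)$ in \eqref{coupling}, we get that almost surely
\[
\wt D(\tau)=D[W(\tau)]\quad\mbox{for all }\tau\ge0,\qquad\wt D(\tau-)=D[W(\tau-)]\quad\mbox{for all }\tau>0.
\]
This is Theorem \ref{thm:cadlag} for $D^\Br$.

{\bf General tolls.}
Given $\eps\in(0,1)$, mark the sites with toll at most $1+\eps^2$.
If the integer-valued functions $D^{1,1}_n(\tau)$ and $D^{q,1}_n(\tau)$ are $\eps$-close,
then so are $D^{1,1}_n(\tau)$ and $D^\RW_n(\tau)$ by \eqref{sandwich}.
Thus \eqref{uniform} holds with $D^\RW_n$ in place of $D^{q,\ell_n}_n$,
and \eqref{coupling} holds for $D^\RW_n$ in probability.

{\bf Half-line distances.}
For a sequence $K=(K_L)_{L\ge1}$ with $K_L\ge L$, let $\cE_K$ be the set of $f\in\cE$ such that
\[
f(x,s;y,t)\ge L\qquad\mbox{whenever }|x|,|s|,|t|<L\mbox{ and }y>K_L.
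\]
This set is closed, hence compact.
For $f\in\cE_K$, the infimum defining $\Phi f$ can be restricted to a compact set,
locally uniformly where $\Phi f$ is bounded. So $\Phi f\in\cE$.
Moreover, $\Phi$ is uniformly continuous on $\cE_K$.
Indeed, let $L>1/\eps$, and let $f,g\in\cE_K$ be $(1/K_L)$-close.
If $|z|\le1/\eps$ and $\Phi f(z)\le1/\eps$, then $\Phi f(z)=f(x,s;y',t)$ for some $y'\in[y,K_L]$.
Within $\eps$ of $(x,s;y',t)$ there is a point where $g\le\Phi f(z)+\eps$.
Decreasing its third coordinate by $y'-y$ shows that $\Phi f$ and $\Phi g$ are $\eps$-close.

Given $T$ and $\eta$, Lemma \ref{lemma:osc} provides a $K$ such that for each $n$, with probability at least $1-\eta$,
the function $D^{1,1}_n(\tau)$ belongs to $\cE_K$ for all $\tau\le T+1$.
The larger functions $D^\RW_n(\tau)$ and $D^{q,1}_n(\tau)$ then belong to $\cE_K$ too.
By \eqref{coupling}, $D^\Br(\tau)\in\cE_K$ for all $\tau\le T$ with probability at least $1-\eta$.
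Since $\eta$ is arbitrary, Theorem \ref{thm:cadlag} follows for $\cB$, and in probability
\begin{equation}\label{Phiconv}
\sup_{\tau\le T}d\bigl(\Phi D^\RW_n(\phi_n(\tau)),\cB(\tau)\bigr)\to0,\qquad
\sup_{\tau\le T}d\bigl(\Phi D^{1,1}_n(\tau),\Phi D^{q,1}_n(\tau)\bigr)\to0.
\end{equation}

It remains to compare $D^\SJ_n$ with $\Phi D^\RW_n$. By \eqref{halfline}, $D^\SJ_n\ge\Phi D^\RW_n$.
Suppose that $\Phi D^\RW_n(z)<\infty$, and round $y$ up to the next site, which does not change the value.
Then either \eqref{halfline} applies, or $(y,t)$ is to the left of the path of up-left edges from $(x,s)$.
In the latter case, this free path passes position $y$ at a time between $t$ and $s+O(n^{-1/2})$,
uniformly for bounded $z$.
Hence $d(D^\SJ_n,\Phi D^\RW_n)\to0$ uniformly over all configurations, and Theorem \ref{thm:main} is proved.
\end{proof}

\section{Passage times between fixed points}\label{s:fixed}

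This section proves Theorem \ref{thm:fixed}.
Write $F^q_n=\Phi D^{q,1}_n$ and $F_n=F^1_n$.
Fix $z=(x,s;y,t)$ and $z_n\to z$ as in the theorem, and put $u=t-s$.
For independent standard Brownian motions $\beta_0,\beta_1,\dots$, let
\begin{equation}\label{Lambda}
\Lambda_k=\max_{0=r_0\le\dots\le r_{k+1}=u}\sum_{j=0}^k\bigl(\beta_j(r_{j+1})-\beta_j(r_j)\bigr).
\end{equation}
By \cite{B01} and \cite{GTW01}, $\Lambda_k/\sqrt u$ has density $f_{k+1}$.
The first limit in the next lemma is known for $p=1/2$, see the proof of Corollary 2.5 in \cite{RVV26}.
The second uses the identity for the total influence of a monotone event in terms of the revealed variables,
as in \cite{OS07}.

\begin{lemma}\label{lemma:onepoint}
We have $P(F_n(z_n)\le k)\to P(\Lambda_k\ge y-x)$.
The expected number of changes of $\mathbf 1\{F_n(z_n;\tau)\le k\}$ in unit dynamical time converges to
$\kappa_k=2\sqrt u\,f_{k+1}((y-x)/\sqrt u)$.
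Both $P(\Lambda_k<y-x)$ and $\kappa_k$ tend to zero as $k\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:onepoint}]
In lattice units, let $z_n$ correspond to $(i_0,j_0;i_1,j_0+M)$.
For the rule $(1,1)$ and the target $[i_1,\infty)$, let $i_1-e_j(r)$ be the left endpoint of the ball of level $j$ after $r$ steps.
The event $A=\{F_n(z_n)\le k\}$ equals $\{e_k(M)\ge i_1-i_0\}$. By \eqref{recursion},
\[
e_j(0)=0,\qquad e_j(r+1)=\max\bigl(e_j(r)+\zeta_j(r),\,e_{j-1}(r)+1\bigr),
\]
where $e_{-1}=-\infty$ and $\zeta_j(r)$ is the arrow at the lower left neighbour of the endpoint.
If $e_j(r)=e_{j-1}(r)$, then the value of $\zeta_j(r)$ is irrelevant, and we replace it by an independent copy.
The remaining arrows are at distinct sites, so the whole array $(\zeta_j(r))$ is now i.i.d.
By the recursion, $e_k(M)$ is within $2k$ of the discrete analogue of \eqref{Lambda} for the walks with steps $\zeta_j$.
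Donsker's theorem gives the first claim.

By \eqref{halfline} with unit tolls, $A$ is increasing in the arrows.
By the Margulis--Russo formula, its expected number of pivotal arrows is $\frac{\d}{\d p}P(A)$, with the lattice endpoints held fixed.
Each arrow flips at mean rate $2p(1-p)\lambda_n$, independently of being pivotal.
Differentiating the law of the array $\zeta$, we find that the mean rate of changes is
\[
2p(1-p)\lambda_n\frac{\d}{\d p}P(A)=\lambda_nE\Bigl[\mathbf 1_A\sum_{j\le k}\sum_{r<M}(\zeta_j(r)-m)\Bigr]
\to2E\Bigl[\mathbf 1_{\Lambda_k\ge y-x}\sum_{j\le k}\beta_j(u)\Bigr].
\]
Adding a drift $\theta$ to all $\beta_j$ increases $\Lambda_k$ by $\theta u$.
By the Cameron--Martin formula, the last expectation is the derivative of $P(\Lambda_k+\theta u\ge y-x)$ at $\theta=0$,
which is $\kappa_k/2$.

Finally, $\Lambda_k\ge\max_{j\le k}\beta_j(u)$, so $P(\Lambda_k<y-x)$ decays exponentially in $k$.
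As the sum of the $\beta_j(u)$ is centred, the Cauchy--Schwarz inequality gives
$\kappa_k^2\le4(k+1)u\,P(\Lambda_k<y-x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Fix $T$, $q$ and $\eta>0$.
Let $z^a=(x-a,s;y+a,t)$, and let $z^a_n\to z^a$ be obtained from $z_n$ by moving both sites horizontally.
The balls of a half-line $[y',\infty)$ are half-lines, so $F_n(z^a_n)$ is nondecreasing in $a$.
By Lemma \ref{lemma:onepoint} at $z^1$, we can choose $k$ so that for large $n$, with probability at least $1-\eta$,
\begin{equation}\label{good1}
F_n(z^1_n;\tau)\le k\qquad\mbox{for all }\tau\le T.
\end{equation}
The event that $F_n(z^{-\eps}_n)\wedge(k+1)\ne F_n(z^\eps_n)\wedge(k+1)$ is determined by two vectors of balls.
By Lemma \ref{lemma:onepoint}, its probability is asymptotically at most $\sum_{j\le k}P(|\Lambda_j-y+x|\le2\eps)$.
The third part of Corollary \ref{cor:changes} yields an $\eps\in(0,1)$ such that for large $n$,
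with probability at least $1-2\eta$, we have \eqref{good1} and
\begin{equation}\label{good2}
F_n(z^{-\eps}_n;\tau)=F_n(z^\eps_n;\tau)\qquad\mbox{for all }\tau\le T.
\end{equation}
Take an integer $L>k+T+|z|+3$. By Lemma \ref{lemma:osc}, there is a $\delta<\min(\eps,u)/4$ such that for large $n$,
with probability at least $1-\eta$,
\begin{equation}\label{good3}
\osc_n(L,2\delta)<\eps/2.
\end{equation}
Let $G_n$ be the event that \eqref{good1}--\eqref{good3} hold.

{\bf Local constancy.}
Call $(x',s';y',t')$ admissible if $(x',s')$ is a site and $t'$ is a lattice time. At other points, $F^q_n=\infty$.
Let $a\in\{0,\eps\}$, and let $\zeta_i=(x_i,s_i;y_i,t_i)$, $i=1,2$, be admissible with
$|\zeta_1-z^a|\le\delta$ and $|\zeta_2-z^{a-\eps}|\le\delta$.
We claim that on $G_n$, for all $\tau\le T$,
\begin{equation}\label{compare}
F^q_n(\zeta_1;\tau)\le k\quad\Longrightarrow\quad F^q_n(\zeta_2;\tau)\le F^q_n(\zeta_1;\tau),
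\end{equation}
and that the same holds for $F_n$.
Let $\gamma$ be an optimal path for $\zeta_1$, continued along the arrows after $t_1$.
We have $x_2-x_1\ge\eps/2$ and $y_1-y_2\ge\eps/2$.
By \eqref{good3}, the arrow path from $(x_2,s_2)$ is to the right of $\gamma$ at time $s_1\vee s_2$, and $\gamma(t_2)\ge y_2$.
Since the balls of $[y_2,\infty)$ are half-lines, \eqref{compare} follows.

On $G_n$, for large $n$ and every admissible $z'$ with $|z'-z|\le\delta$, we deduce that
$F_n(z^{-\eps}_n;\tau)\le F_n(z';\tau)\le F_n(z^\eps_n;\tau)$. By \eqref{good2},
\begin{equation}\label{constant}
F_n(z';\tau)=F_n(z_n;\tau)\le k\qquad\mbox{for all }\tau\le T.
\end{equation}

{\bf General tolls.}
By the second limit in \eqref{Phiconv}, with probability tending to one, the following holds for every $\tau\le T$:
if $F_n(z^\eps_n;\tau)\le k$, then there is a $\zeta_1$ within $\delta$ of $z^\eps$ with $F^q_n(\zeta_1;\tau)\le F_n(z^\eps_n;\tau)$.
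On $G_n$, \eqref{compare} and \eqref{good2} then give $F^q_n(z_n;\tau)=F_n(z_n;\tau)$.
As $q$ and $\eta$ are arbitrary, \eqref{halfline}, \eqref{sandwich} and \eqref{good1} imply for every $v\ge0$ that
\begin{equation}\label{tolls}
\sup_{\tau\le T}|D^\SJ_n(z_n;\tau)-vF_n(z_n;\tau)|\to0\qquad\mbox{in probability}.
\end{equation}

{\bf The limit.}
Use the coupling \eqref{coupling}. The first limit in \eqref{Phiconv}, for unit tolls,
holds almost surely along a subsequence.
With probability at least $1-3\eta$, infinitely many of the $G_n$ occur along this subsequence.
By \eqref{constant}, for every $\tau\le T-1$ the function $\cB(\cdot\,;\tau)$ is then constant on the open $\delta$-neighbourhood of $z$,
with value in $\{0,\dots,k\}$.
Two functions which take constant values in $\{0,\dots,k\}$ near $z$, one of them only on admissible points,
can be $\eps'$-close for small $\eps'$ only if the two values are equal.
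Using \eqref{Phiconv} again and letting $\eta\to0$, we obtain
\begin{equation}\label{exact}
P\bigl(F_n(z_n;\phi_n(\tau))=\cB(z;\tau)\mbox{ for all }\tau\le T-1\bigr)\to1.
\end{equation}
Since $T$ is arbitrary, \eqref{tolls} and \eqref{exact} prove the first part of the theorem.
The second part follows as well, because $F_n(z_n;\cdot)$ is a step function which changes by at most one at each update.

Let $I_n$ be the number of changes of $\mathbf 1\{F_n(z_n;\cdot)\le k\}$ in $[0,T]$.
By \eqref{exact}, $I_n$ converges in probability to the number of jumps of $\cB(z;\cdot)$ between $k$ and $k+1$ in $[0,T]$,
unless $T$ belongs to a countable set of possible fixed jump times.
At most $T/\delta'+1$ of the changes are not followed by another one within $\delta'$.
By the second part of Corollary \ref{cor:changes}, $E(I_n-T/\delta'-1)_+\le CT(\delta')^{1/4}$ for all $\delta'>0$,
so the $I_n$ are uniformly integrable.
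Lemma \ref{lemma:onepoint} gives $EI_n\to T\kappa_k$, which is \eqref{rate}.
The remaining values of $T$ follow by monotonicity.
\end{proof}

\section{Open questions and problems}

\begin{problem}
Prove the analogue of Theorem \ref{thm:main} when all edges carry dynamical Bernoulli weights,
at the edge of the oriented percolation cone. This is a dynamical form of Conjecture 10.3 of \cite{RVV26}.
Our argument does not cover it: we use that every site has a free outgoing edge, which makes the balls intervals.
\end{problem}

\begin{question}
Suppose that $v=0$ and that $\nu([0,\eps])$ behaves like a power of $\eps$.
By Theorem \ref{thm:fixed}, the passage times tend to zero.
Do they converge as processes in dynamical time after multiplication by a power of $n$?
For exponential tolls, the static one-point limit was found by \cite{V23}.
\end{question}

\end{document}
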